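\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\eps}{\epsilon}
\newcommand{\opn}[1]{\|#1\|_1^{op}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Optimal light cone bounds]{Optimal light cone bounds for Markov quantum open systems}
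\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sigal and Wu proved an exponential light cone bound for von Neumann--Lindblad equations with bounded jump operators. We find its optimal form. The bound holds at their limiting velocity, also for unbounded jump operators, with the prefactor $C^n(1+\mu d/n)^{(n-1)/2}$, where $n$ is the dimension, $\mu$ the decay rate and $d$ the distance. Only the absolute constant $C$ can be improved. Their velocity is in general too large, and we determine the smallest one for every $\mu$, under a necessary and sufficient hypothesis. The exact convex light cone is spanned by the asymptotic mean velocities, and its extreme rays can be followed with probability tending to one.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Markovian quantum open systems}
This paper determines how fast a Markov open quantum system on $\cH=L^2(\Lambda)$, $\Lambda=\R^n$ or $\Z^n$, can move, and how much probability can leave its light cone. Our starting point is the theorem of Sigal and Wu \cite{SW} recalled in \eqref{LC} below. We optimize its prefactor, its velocity and its hypotheses.

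By a Markov quantum open dynamics (MQOD) we mean a strongly continuous semigroup $\beta_t$, $t\ge0$, of completely positive, trace preserving maps on the space $\cS_1$ of trace-class operators on $\cH$. The main examples come from the von Neumann--Lindblad equation (vNLE)
\begin{equation}\label{vNLE}
\partial_t\rho_t=K\rho_t+\rho_tK^*+\sum_{j\ge1}W_j\rho_tW_j^*,
\end{equation}
where, formally, $K=-iH-\frac12\sum_jW_j^*W_j$, with Hamiltonian $H$ and jump operators $W_j$. We allow the $W_j$ to be unbounded, under the usual condition:
\begin{itemize}
\item[(K)] $K$ generates a strongly continuous contraction semigroup on $\cH$, the operator $W\psi:=(W_j\psi)_j$ maps $\cD:=\cD(K)$ to $\cH\otimes\ell^2$, and $2\re\langle\psi,K\psi\rangle+\|W\psi\|^2=0$ for $\psi\in\cD$.
\end{itemize}
Under (K), equation \eqref{vNLE} has a minimal solution $\beta_t$, which is a semigroup of completely positive contractions on $\cS_1$ \cite{Dav,CF}. For bounded $F\ge0$, its dual $\beta_t'(F)$ is the increasing limit of the operators $F^{(k)}_t$, with $0\le F_t^{(k)}\le\|F\|$, defined by $F_t^{(0)}=0$ and
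\begin{equation}\label{iter}
\langle\psi,F_t^{(k+1)}\psi\rangle=\langle e^{tK}\psi,Fe^{tK}\psi\rangle+\int_0^t\langle We^{sK}\psi,(F^{(k)}_{t-s}\otimes1)We^{sK}\psi\rangle\,ds
\end{equation}
for $\psi\in\cD$. If $W$ is bounded, this is the MQOD studied in \cite{SW}. In general the minimal solution may lose trace, which does not affect Theorem~\ref{thm1}.

\smallskip
\noindent\underline{Notation.} The norm of maps on $\cS_1$ is $\opn{\cdot}$. The sets $X,Y\subset\Lambda$ are nonempty and Borel, $d_{XY}$ is their Euclidean distance, $\chi_X$ is the indicator function of $X$, and $\hat\chi_X(\rho):=\chi_X\rho\chi_X$. A state $\rho$ is localized in $Y$ if $\rho=\hat\chi_Y(\rho)$. Functions of $x$ act on the first factor of a product $\cH\otimes\cK$. The ball with centre $y$ and radius $R$ is $B(y,R)$.

\subsection{Light cone bounds}
Let $T_\zeta$ be multiplication by $e^{-i\zeta\cdot x}$, let $A_\xi:=T_\xi AT_{-\xi}$ for $\xi\in\R^n$, and let $\cT_a:=\{\zeta\in\mathbb C^n:|\im\zeta|<a\}$, $a>0$. Our first result uses the following condition.
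\begin{itemize}
\item[(A)] $T_\xi\cD=\cD$ for $\xi\in\R^n$. The families $K_\xi$ and $W_\xi$, as bounded operators defined on $\cD$ with the graph norm, continue analytically to $\cT_a$. Each $K_\zeta$ is closed on $\cD$, and
\begin{equation}\label{kappa}
\kappa(\eta):=\sup_{\psi\in\cD,\ \|\psi\|=1}\Big(\re\langle\psi,K_{i\eta}\psi\rangle+\tfrac12\|W_{i\eta}\psi\|^2\Big)
\end{equation}
is locally bounded above in the ball $|\eta|<a$.
\end{itemize}
We put $c(\mu):=\mu^{-1}\sup_{|\eta|=\mu}\kappa(\eta)$.

The hypotheses of \cite{SW}, which we call (SW), are listed in Appendix~\ref{appA}. We show there that they imply (K) and (A), and that $c(\mu)$ is then the function denoted by $c'(\mu)$ in \cite{SW}. Theorem~1.1 of \cite{SW} states that, under (SW) and for $\mu\in(0,a)$, there is a constant $C$ such that
\begin{equation}\label{LC}
\opn{\hat\chi_X\beta_t\hat\chi_Y}\le Ce^{-2\mu(d_{XY}-ct)}\qquad\text{for all $t\ge0$ and all disjoint $X,Y$},
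\end{equation}
provided $c>c(\nu)$ with $\nu$ slightly larger than $\mu$. We prove the bound at the limiting velocity $c(\mu)$.

\begin{theorem}\label{thm1}
There is an absolute constant $C_0$ such that, under Conditions \textup{(K)} and \textup{(A)}, for all $\mu\in(0,a)$, $t\ge0$ and $X,Y\subset\Lambda$,
\begin{equation}\label{main}
\opn{\hat\chi_X\beta_t\hat\chi_Y}\le C_0^n\Big(1+\frac{\mu d_{XY}}n\Big)^{\frac{n-1}2}e^{-2\mu(d_{XY}-c(\mu)t)}.
\end{equation}
\end{theorem}

The prefactor is optimal, already within the class (SW).

\begin{theorem}\label{thm2}
\textup{(a)} Let $n\ge1$, $s>0$, and $\Lambda=\R^n$ or $\Z^n$. There are a vNLE satisfying \textup{(SW)} for all $a$, and $\mu,t,X,Y$ with $\mu d_{XY}=s$, for which the reverse of \eqref{main} holds with $C_0$ replaced by $1/3$.

\textup{(b)} Let $\Lambda=\R^n$, $n\ge2$, and $\mu>0$. There are a vNLE satisfying \textup{(SW)} for all $a$, with $c(\mu)=1$, and sets $Y$, $X_t$ such that
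\[
\opn{\hat\chi_{X_t}\beta_t\hat\chi_Y}=1\quad\text{and}\quad d_{X_tY}=t+\frac{n-1}{4\mu}\log t+O(1)\quad\text{as }t\to\infty.
\]
\end{theorem}

In (b) the system overtakes the cone $d=c(\mu)t$ with probability one, by exactly the logarithmic distance that \eqref{main} permits. So the power $(n-1)/2$ cannot be lowered even if the constant may depend on the equation.

For a particular equation, however, $c(\mu)$ can be far from the best velocity. We now find the best velocity for an arbitrary MQOD, with no assumption on the form of its generator. Let $N_t(\eta)\in(0,\infty]$ be the least constant such that
\begin{equation}\label{Nt}
\Tr\big(e^{2\eta\cdot x}\beta_t(\rho)\big)\le N_t(\eta)^2\,\Tr\big(e^{2\eta\cdot x}\rho\big)\qquad\text{for all states }\rho,
\end{equation}
and consider the short-time moment condition
\begin{itemize}
\item[(M)] $\sup_{0\le t\le1}N_t(\eta)<\infty$ whenever $|\eta|<a$.
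\end{itemize}
Under (M), the limit $\lambda(\eta):=\lim_{t\to\infty}t^{-1}\log N_t(\eta)$ exists and is finite and convex for $|\eta|<a$ (Section~\ref{sec22}). For $\mu\in(0,a)$ define
\[
c_*(\mu):=\frac1\mu\max_{|\eta|=\mu}\lambda(\eta),\qquad I_\mu(v):=\max_{|\eta|\le\mu}\big(\eta\cdot v-\lambda(\eta)\big).
\]
An MQOD given by (K) and (A) satisfies (M), with $c_*(\mu)\le c(\mu)$, by Proposition~\ref{pA}. Lower bounds are stated in terms of the largest probability of travelling with velocity close to $v$,
\[
P_t(v,\eps):=\sup_{y\in\R^n}\opn{\hat\chi_{B(y+tv,\eps t)}\,\beta_t\,\hat\chi_{B(y,\eps t)}}.
\]

\begin{theorem}\label{thm3}
An MQOD satisfies \textup{(M)} if and only if, for every $\mu\in(0,a)$, the bound \eqref{LC} holds with some $C,c\ge0$. In this case the following hold for all $\mu\in(0,a)$ and $\eps>0$.

\textup{(a)} The bound \eqref{LC} holds, with some $C$, for every $c>c_*(\mu)$, and for no $c\in[0,c_*(\mu))$.

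\textup{(b)} There is $C$ such that, for all $t>0$ and $X,Y\subset\Lambda$,
\begin{equation}\label{LD}
\opn{\hat\chi_X\beta_t\hat\chi_Y}\le C\exp\Big(2\eps t-2t\inf_{x\in X,\,y\in Y}I_\mu\Big(\frac{x-y}t\Big)\Big).
\end{equation}

\textup{(c)} If $\lambda$ is differentiable at $\eta$, $|\eta|\le\mu$, and $v=\nabla\lambda(\eta)$, then $P_t(v,\eps)\ge\frac14e^{-2t(I_\mu(v)+2\mu\eps)}$ for all large $t$.
\end{theorem}

Although $\lambda$ involves exponential moments, the cone itself is determined by first moments. Let $\cV_t\subset\R^n$ be the closure of the set of mean velocities
\[
t^{-1}\big(\Tr(x\beta_t(\rho))-\Tr(x\rho)\big),
\]
where $\rho$ runs over the states localized in bounded sets. Put $\cV:=\bigcap_{t>0}\cV_t$.

\begin{theorem}\label{thm4}
Let $\beta_t$ be an MQOD satisfying \textup{(M)}.

\textup{(a)} The set $\cV$ is nonempty, compact and convex, and
\[
v_*:=\max_{v\in\cV}|v|=\lim_{t\to\infty}\max_{v\in\cV_t}|v|=\lim_{\mu\downarrow0}c_*(\mu).
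\]

\textup{(b)} For every $\eps>0$ there are $\mu,C>0$ such that, for all $t>0$ and $X,Y\subset\Lambda$,
\[
\opn{\hat\chi_X\beta_t\hat\chi_Y}\le Ce^{-2\mu(\dist(X,\,Y+t\cV)-\eps t)}.
\]

\textup{(c)} If $v$ is an extreme point of $\cV$, then $\lim_{t\to\infty}P_t(v,\eps)=1$ for every $\eps>0$.
\end{theorem}

By (c), no smaller closed convex set can replace $\cV$ in (b). A point of $\cV$ of maximal length is extreme, so (b) and (c) also give a zero--one law.

\begin{corollary}\label{cor}
Under \textup{(M)}, the quantity $\sup\{\opn{\hat\chi_X\beta_t\hat\chi_Y}:d_{XY}\ge ct\}$ decays exponentially as $t\to\infty$ if $c>v_*$, and tends to $1$ if $c<v_*$.
\end{corollary}

In Theorem~\ref{thm2}(b) we therefore have $1\le v_*\le c_*(\mu)\le c(\mu)=1$. Hence the value $c=c_*(\mu)$ cannot in general be included in Theorem~\ref{thm3}(a).

Here are two examples. On $\R^n$ take $H=\sqrt{p^2+m^2}+U(x)$ and $W_j=\sqrt\gamma\,p_j$, $j\le n$. Here $p=-i\nabla$, $m,\gamma>0$, and $U$ is real and $\Delta$-bounded with relative bound zero. These jump operators are unbounded, so (SW) fails. Conditions (K) and (A) hold with $\cD=H^2(\R^n)$ and $a=m$, since the deformation replaces $p$ by $p+\zeta$. From $|\im\sqrt{(k+i\eta)^2+m^2}|\le|\eta|$ we get $c(\mu)\le1+\gamma\mu$.

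On $\Z^n$ take the dephasing model
\begin{equation}\label{deph}
H=H_0+U(x),\qquad W_y=\sqrt\gamma\,\chi_{\{y\}}\quad(y\in\Z^n),
\end{equation}
where $H_0$ is self-adjoint and not diagonal, $|H_0(x,y)|\le Ce^{-a|x-y|}$, and $U$ is any real function. Then $c(\mu)$ does not depend on $\gamma$ and has a positive limit as $\mu\to0$. In contrast, we show in Appendix~\ref{appC} that
\begin{equation}\label{dephbd}
c_*(\mu)\le2\mu\,c(\mu)^2/\gamma,\qquad\text{and hence}\qquad\cV=\{0\}\quad\text{for every }\gamma>0.
\end{equation}

\begin{remark}
The dual of $\hat\chi_X\beta_t\hat\chi_Y$ is $\hat\chi_Y\beta_t'\hat\chi_X$, and the two have the same norm. All the results above therefore hold for the Heisenberg--Lindblad evolution of observables.
\end{remark}

\begin{remark}
We do not find the best value of $C_0$. Our lower bounds concern the extreme points of $\cV$ and the gradients of $\lambda$, and we do not claim that \eqref{LD} is attained at other velocities.
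\end{remark}

\subsection{Comparison with earlier results and description of the approach}
Light cone bounds go back to Lieb and Robinson \cite{LR}. For the vNLE, bounds with power-law tails were proved in \cite{BFLS,BFLOSZ}, under assumptions that allow long-range terms not covered here. The exponential bound is due to Sigal and Wu \cite{SW}, who treated closed systems in \cite{SW0}. For the pseudo-relativistic Schr\"odinger equation, Breteaux, Faupin and Grasselli \cite{BFG} reached the limiting velocity, with constant one for convex sets and with a polynomial prefactor for general sets.

The Legendre transform of a growth rate has been used for translation invariant lattice systems, by Cedzich, Joye, Werner and Werner \cite{CJWW} for unitary dynamics, and in \cite{CP,Br} for open quantum walks. Theorem~\ref{thm3} needs no translation invariance and is uniform in the initial state. Abdul-Rahman, Cedzich and Stolz \cite{ACS} showed that the best Lieb--Robinson velocity of a rational electric quantum walk equals its asymptotic velocity, and that this equality fails for some inhomogeneous walks. Their asymptotic velocity is computed for a fixed state and then maximized. By Theorem~\ref{thm4}(a), equality holds for every MQOD satisfying (M) when one maximizes over states before letting $t\to\infty$.

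As in \cite{SW}, we use the deformation $T_\zeta$ of Combes and Thomas \cite{CT} and cut $X$ and $Y$ into pieces. We apply the deformation to a Kraus dilation of $\beta_t$, which turns each estimate into one for a single Hilbert space operator. The sharp prefactor comes from pieces of diameter $\sqrt d$. On these a linear weight loses only a constant, and only $O(d^{(n-1)/2})$ pairs of them in a region of size $d$ can nearly realize the distance $d$. This count is a quantitative form of the non-crossing of transport rays in Monge's problem (cf.\ \cite{CFM}). The lower bounds follow the scheme of the G\"artner--Ellis theorem \cite{DZ}. Interference between different starting regions is controlled by a localization of IMS type \cite{CFKS}, and the three lines theorem then yields probability one.

Section~\ref{sec2} derives Theorems~\ref{thm1}, \ref{thm3} and \ref{thm4} from three propositions. Section~\ref{sec3} contains the counting inequality, and Section~\ref{sec4} the proofs of the propositions. The appendices treat (SW), Theorem~\ref{thm2} and \eqref{dephbd}.

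\section{Proof of Theorems~\ref{thm1}, \ref{thm3} and \ref{thm4} given Propositions~\ref{pA}--\ref{pC}}\label{sec2}

\subsection{Deformations and proof of Theorem~\ref{thm1}}
Let $\cK$ be a separable Hilbert space and $A:\cH\to\cH\otimes\cK$ a bounded operator. For $\zeta\in\mathbb C^n$, define the form $A_\zeta$ on vectors of bounded support by $\langle\phi,A_\zeta\psi\rangle:=\langle T_\zeta^*\phi,AT_{-\zeta}\psi\rangle$. Put $N_A(\eta):=\|A_{i\eta}\|\in[0,\infty]$.

\begin{lemma}\label{ldef}
\textup{(a)} We have $\|A_{\xi+i\eta}\|=N_A(\eta)$, and this is the least $N$ with $\|e^{\eta\cdot x}A\psi\|\le N\|e^{\eta\cdot x}\psi\|$ for all $\psi\in\cD(e^{\eta\cdot x})$. In particular,
\begin{equation}\label{lin}
\|\chi_XA\chi_Y\|\le N_A(\eta)\exp\Big(-\inf_{x\in X,\,y\in Y}\eta\cdot(x-y)\Big)\quad\text{for bounded }X,Y.
\end{equation}

\textup{(b)} The function $N_A$ is log-convex. If it is finite for $|\eta|<r$, then $A_\zeta$ is norm analytic in $\cT_r$. Any analytic continuation of $A_\xi$ to $\cT_r$ by bounded operators equals $A_\zeta$.
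\end{lemma}

\begin{proof}
(a) The first claim holds because $T_\xi$ is unitary. For $\psi$ of bounded support, the inequality restates $\|A_{i\eta}\|\le N$. It extends to $\cD(e^{\eta\cdot x})$ by truncating $\psi$ and using Fatou's lemma.

(b) The matrix elements of $A_\zeta$ are entire, and bounded on each $\cT_r$. The three lines theorem for $z\mapsto\langle\phi,A_{i\eta_0+z(\eta_1-\eta_0)}\psi\rangle$, $0\le\im z\le1$, gives log-convexity. If $N_A$ is finite in a ball, it is therefore locally bounded there, and analyticity of the matrix elements implies norm analyticity. The last claim follows from the identity theorem for the matrix elements.
\end{proof}

By Kraus' theorem \cite{Kr}, there is a contraction $V_t:\cH\to\cH\otimes\ell^2$ such that $\beta_t(\rho)$ is the partial trace of $V_t\rho V_t^*$ over $\ell^2$. It is an isometry if $\beta_t$ preserves the trace. We have
\begin{equation}\label{kraus}
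\opn{\hat\chi_X\beta_t\hat\chi_Y}=\|\chi_XV_t\chi_Y\|^2,\qquad N_t=N_{V_t}.
\end{equation}
In the first identity, ``$\le$'' holds because the partial trace contracts the trace norm, and ``$\ge$'' follows by testing on pure states. The second follows from Lemma~\ref{ldef}(a) and the spectral decomposition of $\rho$.

The next three propositions are proved in Section~\ref{sec4}.

\begin{prop}\label{pA}
Under \textup{(K)} and \textup{(A)}, $N_t(\eta)\le e^{t\kappa(\eta)}$ for $t\ge0$ and $|\eta|<a$.
\end{prop}

\begin{prop}\label{pB}
There is an absolute constant $C_0$ such that, if $\mu>0$ and $N_A(\eta)\le N$ for $|\eta|=\mu$, then for all $X,Y$
\[
\|\chi_XA\chi_Y\|^2\le C_0^n\,(1+\mu d_{XY}/n)^{\frac{n-1}2}e^{-2\mu d_{XY}}N^2.
\]
\end{prop}

\begin{prop}\label{pC}
Let $z\in\R^n$ and $r,R>0$. If $N_A(u)\le2e^{u\cdot z}\|A\|$ for $|u|\le r$, then
\[
\sup_{y\in\R^n}\|\chi_{B(y+z,R)}A\chi_{B(y,R)}\|\ge\Big(1-\frac{C_n}{rR}\Big)\|A\|,
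\]
where $C_n$ depends only on $n$.
\end{prop}

Theorem~\ref{thm1} follows from \eqref{kraus} and Proposition~\ref{pB} with $A=V_t$, where Proposition~\ref{pA} allows us to take $N=e^{\mu c(\mu)t}$.\qed

\smallskip
We will often bound a block operator $(A_{ij})$ by the norm of the scalar matrix $(\|A_{ij}\|)$. The latter is at most $(\sum_{ij}\|A_{ij}\|^2)^{1/2}$. By the Schur test, it is also at most the supremum of the row and column sums.

\subsection{Proof of Theorem~\ref{thm3}}\label{sec22}
Assume (M) and put $\lambda_t:=t^{-1}\log N_t$. This function is convex, and $\lambda_t(0)=0$. By \eqref{Nt}, $N_{t+s}\le N_tN_s$. So $\log N_t(\eta)$ is subadditive and locally bounded above in $t$, and Fekete's lemma gives
\[
\lambda(\eta)=\lim_{t\to\infty}\lambda_t(\eta)=\inf_{t>0}\lambda_t(\eta),\qquad|\eta|<a.
\]
The limit is convex, and it is finite because $\lambda_t(\eta)+\lambda_t(-\eta)\ge0$. Thus $c_*$ is nonnegative, continuous and nondecreasing. Pointwise convergence of convex functions is locally uniform, and $\sup_{t\le1}\log N_t$ is finite and convex, hence locally bounded. For $\eps>0$ and $\eta$ in a compact subset of $\{|\eta|<a\}$ we obtain
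\begin{equation}\label{two}
e^{t\lambda(\eta)}\le N_t(\eta)\le Ce^{t(\lambda(\eta)+\eps/2)},\qquad t\ge0.
\end{equation}
Let $Q_k:=\Lambda\cap(k+[0,1)^n)$ for $k\in\Z^n$.

\emph{Upper bounds.} Choose $\delta\in(0,a-\mu)$ so that $\lambda(\eta+u)\le\lambda(\eta)+\eps/2$ for $|\eta|\le\mu$ and $|u|\le\delta$. Let $I$ be the infimum in \eqref{LD}. Suppose that there are points $x\in X\cap Q_k$ and $y\in Y\cap Q_l$. Take $\eta$ attaining the maximum in $I_\mu((x-y)/t)$, and take $u$ with $|u|=\delta$ and $u\cdot(x-y)=\delta|x-y|$. Then \eqref{lin} and \eqref{two} at the point $\eta+u$ give
\[
\|\chi_{Q_k}V_t\chi_{Q_l}\|\le C'e^{-t(I-\eps)}e^{-\delta|k-l|}.
\]
The Schur test and \eqref{kraus} prove (b). Since $I_\mu(v)\ge\mu(|v|-c_*(\mu))$, the choice $\eps=\mu(c-c_*(\mu))$ gives \eqref{LC} for every $c>c_*(\mu)$.

\emph{Necessity.} Now assume only that \eqref{LC} holds for some $\mu$ and $c\ge0$, and only for pairs of distinct sets $Q_k$. Using also $\|V_t\|=1$, we get for $|\eta|<\mu$ and all $k,l$
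\[
\|\chi_{Q_k}V_{t,i\eta}\chi_{Q_l}\|\le C'e^{\mu ct}e^{-(\mu-|\eta|)|k-l|}.
\]
By the Schur test, $N_t(\eta)\le C_\eta e^{\mu ct}$ for $|\eta|<\mu$. This proves that (M) is necessary. Under (M) it gives $\lambda(\eta)\le\mu c$ for $|\eta|<\mu$, and so $c_*(\mu)\le c$ by continuity. This completes (a).

\emph{Lower bound.} Let $r:=2C_n/\eps$. Choose a small $\delta>0$ with $\lambda(\eta+\delta u)-\lambda(\eta)\le\delta(u\cdot v+\frac12)$ for $|u|\le r$. By convexity and locally uniform convergence, for large $t$ and $|u|\le r$,
\[
t\big(\lambda_t(\eta+u/t)-\lambda_t(\eta)\big)\le\delta^{-1}\big(\lambda_t(\eta+\delta u)-\lambda_t(\eta)\big)\le u\cdot v+\log2.
\]
The operator $A=V_{t,i\eta}$ has $N_A=N_t(\eta+\cdot)$. So Proposition~\ref{pC} applies to it, with $z=tv$, $R=\eps t$, and $r/t$ in place of $r$. Bounding the weights $e^{\pm\eta\cdot x}$ on the two balls, we find
\[
\tfrac12e^{t\lambda(\eta)}\le\tfrac12N_t(\eta)\le e^{t\eta\cdot v+2\mu\eps t}P_t(v,\eps)^{1/2}.
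\]
By convexity $I_\mu(v)=\eta\cdot v-\lambda(\eta)$, and (c) follows.\qed

\subsection{Proof of Theorem~\ref{thm4}}
(a) By Lemma~\ref{ldef}(b), $D_t:=V_t^*\nabla_\eta V_{t,i\eta}|_{\eta=0}$ is an $n$-tuple of bounded operators. For $\psi$ of bounded support,
\[
\langle\psi,D_t\psi\rangle=\langle V_t\psi,xV_t\psi\rangle-\langle\psi,x\psi\rangle.
\]
Hence the components of $D_t$ are self-adjoint, and $\cV_t$ is a compact convex set with support function $h_t(w)=t^{-1}\sup\operatorname{spec}(w\cdot D_t)$. For fixed $t$ we have $V_{t,i\eta}^*V_{t,i\eta}=1+2\eta\cdot D_t+O(|\eta|^2)$, so $\lambda_t(\eta)=h_t(\eta)+O(|\eta|^2)$. By convexity, $h_t(w)=\inf_\nu\lambda_t(\nu w)/\nu$, where $\nu>0$ and $\nu|w|<a$. Exchanging two infima gives
\[
h(w):=\inf_{t>0}h_t(w)=\inf_\nu\frac{\lambda(\nu w)}\nu=\lim_{\nu\downarrow0}\frac{\lambda(\nu w)}\nu.
\]
As a directional derivative of a finite convex function, $h$ is finite and sublinear. It is therefore the support function of a nonempty compact convex set. This set is $\bigcap_t\cV_t=\cV$, because $h=\inf_th_t$. By Dini's theorem the last limit is uniform for $|w|=1$, so $c_*(\mu)\to v_*$.

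For $t\ge1/\nu$, convexity gives $h(w)\le h_t(w)\le t\lambda_t(w/t)\le\lambda_t(\nu w)/\nu$. Letting $t\to\infty$ and then $\nu\to0$, we get
\begin{equation}\label{scal}
h_t(w)\to h(w)\quad\text{and}\quad\log N_t(w/t)\to h(w)\qquad\text{as }t\to\infty.
\end{equation}
Both limits are locally uniform in $w\in\R^n$, by convexity. The first one completes (a).

(b) Choose $\mu$ with $\lambda(\mu b)\le\mu(h(b)+\eps/2)$ for all unit vectors $b$. For $v\notin\cV$ we have $\max_{|b|=1}(b\cdot v-h(b))=\dist(v,\cV)$. Since also $I_\mu\ge0$, it follows that $I_\mu(v)\ge\mu(\dist(v,\cV)-\eps/2)$ for all $v$. Now use \eqref{LD} with $\mu\eps/2$ in place of $\eps$.

(c) By Straszewicz' theorem, every extreme point of $\cV$ is a limit of exposed points \cite[Theorem~18.6]{Ro}. Also, $P_t(v,\eps)\ge P_t(v',\eps/2)$ if $|v-v'|\le\eps/2$. We may thus assume that $v$ is the only maximizer of $v'\mapsto b\cdot v'$ on $\cV$, for some unit vector $b$. Then $v$ is the only subgradient of $h$ at $b$, so $h$ is differentiable at $b$ with gradient $v$ \cite[Theorem~25.1]{Ro}.

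Fix $r>C_n/\eps$. By homogeneity, $h(\theta b+u)-h(\theta b)\to u\cdot v$ as $\theta\to\infty$, uniformly for $|u|\le r$. Fix $w=\theta b$ for which the error is at most $\frac12$. By \eqref{scal}, for large $t$,
\[
N_t((w+u)/t)\le2e^{u\cdot v}N_t(w/t),\qquad|u|\le r.
\]
So Proposition~\ref{pC} applies to $A=V_{t,iw/t}$, with $z=tv$, $R=\eps t$, and $r/t$ in place of $r$. On the other hand, Lemma~\ref{ldef}(b), applied to $\chi_XV_t\chi_Y$ at the points $0$, $w/t$, $2w/t$, gives
\[
\|\chi_XA\chi_Y\|^2\le\|\chi_XV_t\chi_Y\|\,N_t(2w/t)\qquad\text{for all }X,Y.
\]
Together these yield
\[
P_t(v,\eps)^{1/2}\ge\Big(1-\frac{C_n}{r\eps}\Big)^2\frac{N_t(w/t)^2}{N_t(2w/t)}.
\]
By \eqref{scal} the quotient tends to $e^{2h(w)-h(2w)}=1$. Since $r$ can be taken arbitrarily large and $P_t\le1$, this proves (c).\qed

\section{A counting inequality for almost closest pairs}\label{sec3}

Given $\delta>0$, choose a maximal set of centres in $\R^k$ with mutual distances at least $\delta$. Assign each point to its nearest centre, breaking ties by a fixed enumeration. We call the parts of this Borel partition \emph{$\delta$-cells}. Each lies within distance $\delta$ of its centre. Comparing volumes shows that
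\begin{equation}\label{pack}
\text{a closed ball of radius $R$ meets the closures of at most $(3+2R/\delta)^k$ cells.}
\end{equation}

\begin{lemma}\label{lcount}
Let $d,s\ge1$. Let $X,Y\subset\R^n$ lie in closed balls of radius $d/20$, with $d_{XY}\ge d$. Let $X_i$ and $Y_j$ be their nonempty intersections with the $\frac12\sqrt d$-cells. Then
\[
\#\{(i,j):d_{X_iY_j}\le d+s\}\le(4\sqrt d)^{n-1}(39s^2)^{2n}.
\]
\end{lemma}

\begin{proof}
Call $(x,y)\in\overline X\times\overline Y$ \emph{short} if $|x-y|\le d+s$. For each $(i,j)$ to be counted, $\overline{X_i}\times\overline{Y_j}$ contains a short pair. Write two short pairs as $(x,y)=(m+u,m-u)$ and $(x',y')=(m'+u',m'-u')$, and put
\[
\alpha:=m-m',\qquad\tau:=u-u',\qquad\sigma:=u+u'.
\]
The vectors $x-y'=\sigma+\alpha$ and $x'-y=\sigma-\alpha$ both have length at least $d$. Hence $|\sigma|^2+|\alpha|^2-2|\sigma\cdot\alpha|\ge d^2$. Also $|\sigma|^2+|\tau|^2=2|u|^2+2|u'|^2\le(d+s)^2$. Subtracting, and using $2ds+s^2\le3ds^2$, we obtain
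\begin{equation}\label{cross}
|\tau|^2+2|\sigma\cdot\alpha|\le|\alpha|^2+3ds^2.
\end{equation}

Let $z$ be the centre of the ball containing $X$ minus the centre of the ball containing $Y$. Then $|\sigma-z|\le d/10$, $|z|\ge9d/10$ and $|\alpha|\le d/10$. With $e:=z/|z|$, inequality \eqref{cross} gives
\[
\tfrac9{10}d\,|e\cdot\alpha|\le|\sigma\cdot\alpha|+\tfrac d{10}|\alpha|\le\tfrac{3d}{20}|\alpha|+\tfrac32ds^2.
\]
Thus $|e\cdot\alpha|\le\frac16|\alpha|+\frac53s^2$. If $\Pi$ is the orthogonal projection onto $e^\perp$, it follows that $|\alpha|\le\frac65|\Pi\alpha|+2s^2$.

Sort the short pairs into classes according to the $\frac12\sqrt d$-cell of $e^\perp\cong\R^{n-1}$ that contains $\Pi m$. The midpoints $m$ lie in a ball of radius $d/20$, so by \eqref{pack} there are at most $(4\sqrt d)^{n-1}$ classes. Two pairs in one class have $|\Pi\alpha|\le\sqrt d$. Hence $|\alpha|\le4s^2\sqrt d$, and $|\tau|\le5s^2\sqrt d$ by \eqref{cross}. Therefore $|x-x'|,|y-y'|\le9s^2\sqrt d$. By \eqref{pack}, each class accounts for at most $(3+36s^2)^{2n}\le(39s^2)^{2n}$ pairs $(i,j)$.
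\end{proof}

\section{Proof of Propositions~\ref{pA}--\ref{pC}}\label{sec4}

\subsection{Proof of Proposition~\ref{pA}: the deformed semigroup}
Fix $\eta$ and $\mu$ with $|\eta|<\mu<a$, and write $\kappa_0:=\kappa(\eta)$. Let $\bar\kappa\ge0$ bound $\kappa$ on the ball of radius $\mu$. Below, $\zeta\in\cT_\mu$. By analytic continuation, $K_{\xi+\zeta}=T_\xi K_\zeta T_{-\xi}$ for real $\xi$, and likewise for $W$. Hence
\begin{equation}\label{diss}
2\re\langle\psi,K_\zeta\psi\rangle+\|W_\zeta\psi\|^2\le2\kappa(\im\zeta)\|\psi\|^2,\qquad\psi\in\cD.
\end{equation}

Let $\omega>\bar\kappa$. By \eqref{diss} and the closedness of $K_\zeta$, the operator $\omega-K_\zeta:\cD\to\cH$ is injective with closed range. It is invertible at $\zeta=0$. The index of a norm continuous family of semi-Fredholm operators is locally constant \cite[\S IV.5]{Ka}, so it is invertible for all $\zeta\in\cT_\mu$. By the Lumer--Phillips theorem, $K_\zeta$ generates a semigroup with $\|e^{sK_\zeta}\|\le e^{s\bar\kappa}$. This semigroup is analytic in $\zeta$, as the strong limit of the uniformly bounded analytic functions $(1-sK_\zeta/k)^{-k}$, $k\to\infty$. For $\psi\in\cD$, the vector
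\[
\psi_s:=e^{sK_\zeta}\psi=(\omega-K_\zeta)^{-1}e^{sK_\zeta}(\omega-K_\zeta)\psi
\]
is therefore analytic in $\zeta$, continuous in $s$ and locally bounded, all with values in $\cD$.

Fix $t$, let $\cK:=\mathbb C\oplus L^2([0,t];\ell^2)$, and define $J(\zeta):\cD\to\cH\otimes\cK$ by
\[
J(\zeta)\psi:=\big(\psi_t,\ (e^{\kappa_0(t-s)}W_\zeta\psi_s)_{0\le s\le t}\big).
\]
Integrating the derivative of $e^{2\kappa_0(t-s)}\|\psi_s\|^2$ and using \eqref{diss} gives
\[
\|J(\zeta)\psi\|^2\le e^{2\kappa_0t}\|\psi\|^2+2\big(\kappa(\im\zeta)-\kappa_0\big)\int_0^te^{2\kappa_0(t-s)}\|\psi_s\|^2ds.
\]
So $J(\zeta)$ extends to a bounded analytic family defined on $\cH$, and $\|J(i\eta)\|\le e^{\kappa_0t}$. For real $\xi$ we have $J(\xi)=T_\xi J(0)T_{-\xi}$. Lemma~\ref{ldef} now gives, for $\psi\in\cD(e^{\eta\cdot x})$,
\begin{equation}\label{step}
\|e^{\eta\cdot x}e^{tK}\psi\|^2+\int_0^te^{2\kappa_0(t-s)}\|e^{\eta\cdot x}We^{sK}\psi\|^2ds\le e^{2\kappa_0t}\|e^{\eta\cdot x}\psi\|^2.
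\end{equation}
Here $s\mapsto We^{sK}\psi$ is the $L^2$ function defined by the extension of $J(0)$. With the same convention, \eqref{iter} holds for all $\psi\in\cH$, by continuity.

Take $F=\min(e^{2\eta\cdot x},R)$. By \eqref{iter}, \eqref{step} and induction on $k$,
\[
\langle\psi,F_t^{(k)}\psi\rangle\le e^{2\kappa_0t}\|e^{\eta\cdot x}\psi\|^2\qquad\text{for all }t\ge0,\ \psi\in\cD(e^{\eta\cdot x}).
\]
Letting $k\to\infty$ and then $R\to\infty$ gives $\|e^{\eta\cdot x}V_t\psi\|\le e^{\kappa_0t}\|e^{\eta\cdot x}\psi\|$.\qed

\subsection{Proof of Proposition~\ref{pB}}
The argument applies equally to any dilate of $\Lambda$, so we rescale $x$ to make $\mu=n$. In this proof $C$ denotes absolute constants. With $d:=d_{XY}$, we must show that
\[
\|\chi_XA\chi_Y\|^2\le C^n(1+d)^{\frac{n-1}2}e^{-2nd}N^2.
\]
Log-convexity gives $\|A\|\le N$, which settles the case $d\le1$. Let $d\ge1$.

\emph{Step 1.} Let $X'\subset X$ and $Y'\subset Y$ lie in closed balls of radius $d/20$. Cut them into pieces $X_i$, $Y_j$ as in Lemma~\ref{lcount}, and put $d_{ij}:=d_{X_iY_j}\ge d$. Let $z_0\in\overline{X_i}-\overline{Y_j}$ have length $d_{ij}$. Every $z\in X_i-Y_j$ satisfies $|z|\ge d_{ij}$ and $|z-z_0|\le2\sqrt d$. Therefore
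\[
\frac{z_0}{d_{ij}}\cdot z=\frac{|z|^2+|z_0|^2-|z-z_0|^2}{2d_{ij}}\ge d_{ij}-2.
\]
By \eqref{lin} with $\eta=nz_0/d_{ij}$, we get $\|\chi_{X_i}A\chi_{Y_j}\|\le Ne^{-n(d_{ij}-2)}$.

Group the pairs $(i,j)$ according to the integer $s\ge1$ with $s-1\le d_{ij}-d<s$. Lemma~\ref{lcount} gives
\[
\sum_{i,j}e^{-n(d_{ij}-d)}\le d^{\frac{n-1}2}\sum_{s\ge1}\big(4\cdot39^2s^4e^{1-s}\big)^n\le C^nd^{\frac{n-1}2},
\]
where we used $\sum a_s^n\le(\sum a_s)^n$. Since $d_{ij}\ge d_{X'Y'}$, we conclude that
\begin{equation}\label{local}
\|\chi_{X'}A\chi_{Y'}\|^2\le\sum_{i,j}\|\chi_{X_i}A\chi_{Y_j}\|^2\le C^nN^2d^{\frac{n-1}2}e^{-2nd}\,e^{-n(d_{X'Y'}-d)}.
\end{equation}

\emph{Step 2.} Cut $X$ and $Y$ into pieces $X'_k$, $Y'_l$ by $\frac d{20}$-cells. Fix $k$ and $s\ge1$. If $d_{X'_kY'_l}\le d+s$, then the closure of the $l$-th cell meets the closed ball of radius $d+s+d/20$ about the $k$-th centre. By \eqref{pack}, this happens for at most $(85s)^n$ indices $l$. Hence
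\[
\sum_le^{-\frac n2(d_{X'_kY'_l}-d)}\le\sum_{s\ge1}\big(85s\,e^{(1-s)/2}\big)^n\le C^n,
\]
and the same holds for the sum over $k$. The Schur test, applied to the square root of \eqref{local}, finishes the proof.\qed

\subsection{Proof of Proposition~\ref{pC}}
The function $e^{i\zeta\cdot z}A_\zeta$ is analytic in $\cT_r$ and bounded there by $2\|A\|$. By Cauchy's estimate it is Lipschitz on $\R^n$ with constant $2\|A\|/r$. Thus
\begin{equation}\label{comm}
\|e^{-i\xi\cdot(x-z)}A-Ae^{-i\xi\cdot x}\|\le2\|A\||\xi|/r,\qquad\xi\in\R^n.
\end{equation}
By scaling, there is $f\in C_c^\infty(B(0,R))$ with $\|f\|_{L^2(\R^n)}=1$ and $\|\nabla f\|_{L^2(\R^n)}\le C_n/(2R)$. Put $f_y(x):=f(x-y)$ and let $\|\psi\|=1$. The Fourier transform in $y$ of the vector function $g(y):=f_{y+z}A\psi-Af_y\psi$ is
\[
\hat f(-\xi)\big(e^{-i\xi\cdot(x-z)}A-Ae^{-i\xi\cdot x}\big)\psi.
\]
By \eqref{comm} and Plancherel's theorem, $\|g\|_{L^2(dy)}\le C_n\|A\|/(rR)$.

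Let $M$ be the supremum in the statement. Multiplying $f_{y+z}A\psi=Af_y\psi+g(y)$ by $\chi_{B(y+z,R)}$ gives
\[
\|f_{y+z}A\psi\|\le M\|f_y\psi\|+\|g(y)\|.
\]
Take $L^2(dy)$ norms and use $\int|f_y(x)|^2dy=1$. The result is $\|A\psi\|\le M+C_n\|A\|/(rR)$.\qed

\appendix

\section{On the conditions of Sigal and Wu}\label{appA}

The hypotheses (SW) are Conditions (H), (W), (AH) and (AW) of \cite{SW}, with $\mu$ ranging over $(0,a)$:
\begin{itemize}
\item $H$ is self-adjoint and all $H_\xi$ have domain $\cD(H)$. The family $H_\xi(H+i)^{-1}$ continues analytically to the polystrip $\{\max_k|\im\zeta_k|<a\}\supset\cT_a$. The number $m(\eta):=\|\im H_{i\eta}\|$ is finite for $|\eta|<a$.
\item Each $W_{j,\xi}$ continues analytically to the polystrip as a bounded operator, and $\sum_j(W_{j,\zeta})^*W_{j,\zeta}$ converges weakly at each point of it.
\end{itemize}

\begin{lemma}
\textup{(SW)} implies \textup{(K)} and \textup{(A)}, and $\kappa(\eta)$ is the top of the spectrum of
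\begin{equation}\label{SWop}
\im H_{i\eta}+\tfrac12W_{i\eta}^*W_{i\eta}-\tfrac14\big(W_{-i\eta}^*W_{i\eta}+W_{i\eta}^*W_{-i\eta}\big).
\end{equation}
\end{lemma}

The operator \eqref{SWop} is the one that defines $c'(\mu)$ in \cite{SW}.

\begin{proof}
The column $W_\zeta=(W_{j,\zeta})_j$ is bounded for each $\zeta\in\cT_a$, hence analytic by Lemma~\ref{ldef}(b). So (K) holds with $\cD=\cD(H)$, and $K_\zeta=-iH_\zeta-\frac12(W_{\bar\zeta})^*W_\zeta$ is analytic. This gives \eqref{SWop}. It remains to show that $m$ is locally bounded and that $H_\zeta-H$ is bounded, since the latter makes $K_\zeta$ closed.

Let $M(\xi)$ be the norm of $T_{-\xi}$ on $\cD$. It is locally bounded because $HT_{-\xi}=T_{-\xi}H_\xi$. By the group law, $M(\xi)\le Ce^{\omega|\xi|}$ for some $\omega$. For $\psi\in\cD$ with $\|\psi\|=1$, put $f(\zeta):=\langle\psi,H_\zeta\psi\rangle$. From $H_{\xi+i\eta}=T_\xi H_{i\eta}T_{-\xi}$ we get
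\[
|\im f(\xi+i\eta)|\le m(\eta),\qquad|f(\xi+i\eta)|\le C_\psi M(\xi),
\]
the second bound being locally uniform in $\eta$.

Take $\delta<a$ with $2\delta\omega<\pi$. The Phragm\'en--Lindel\"of principle bounds $|\im f(ze_k)|$ on the strip $|\im z|\le\delta$ by $\max_\pm m(\pm\delta e_k)$. The interior gradient estimate for harmonic functions then bounds $\partial_kf(se_k)$, $s\in\R$, uniformly in $s$ and $\psi$. Hence $\|H_{se_k}-H\|\le C|s|$, and $M(\xi)$ grows at most polynomially.

The Phragm\'en--Lindel\"of principle now applies in strips of any width. Used for $\pm\im f(i\eta_0+z(\eta_1-\eta_0))$, $0\le\im z\le1$, it shows that $m$ is convex, and therefore locally bounded. The gradient estimate then bounds $\nabla f$ on each $\cT_\mu$, $\mu<a$, uniformly in $\psi$. So $H_\zeta-H$ has bounded numerical range and is bounded.
\end{proof}

\section{Optimality of the prefactor: proof of Theorem~\ref{thm2}}

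(a) Let $\theta$ be uniformly distributed on the sphere $S^{n-1}$, and let $Z\in\Z^n$ be the componentwise integer part of $R\theta$, with $R$ large. Put $p_z:=\mathbb P(Z=z)$, $H:=0$ and $(W_z\psi)(x):=\sqrt{p_z}\,\psi(x-z)$. Only finitely many $W_z$ are nonzero, and $W_{z,\zeta}=e^{-i\zeta\cdot z}W_z$. So (SW) holds for all $a$, and
\[
2\mu c(\mu)=S-1,\qquad S:=\max_{|\eta|=\mu}\mathbb E\,e^{2\eta\cdot Z}\ge1.
\]
Take $Y:=\Lambda\cap[0,1)^n$, $X:=\bigcup_{p_z>0}(Y+z)$, $\mu:=s/d_{XY}$ and $t:=1/S$. We have $\beta_t=e^{-t}\sum_kt^k\Psi^k/k!$ with $\Psi(\rho)=\sum_zW_z\rho W_z^*$. The term $k=1$ gives
\begin{equation}\label{onejump}
\opn{\hat\chi_X\beta_t\hat\chi_Y}\ge te^{-t}=(eS)^{-1}e^{2\mu c(\mu)t}.
\end{equation}
Since $|d_{XY}-R|\le2\sqrt n$, we have $S\to\mathbb E\,e^{2s\theta_1}=e^{2s}\,\mathbb E\,e^{-s|\theta-e_1|^2}$ as $R\to\infty$.

For $n\ge2$, let $\varphi$ be the angle between $\theta$ and $e_1$. Using $|\theta-e_1|\ge2\varphi/\pi$, $\sin\varphi\le\varphi$ and $|S^{n-1}|\ge n^{-(n-1)/2}$, we get
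\[
\mathbb E\,e^{-s|\theta-e_1|^2}\le n^{\frac{n-1}2}\int_{\R^{n-1}}e^{-4s|w|^2/\pi^2}dw\le(8n/s)^{\frac{n-1}2}.
\]
The expectation is also at most $1$, so it is at most $3^{n-1}(1+s/n)^{-(n-1)/2}$. This bound is trivially true for $n=1$ as well. For large $R$ we thus have $eS\le3^n(1+s/n)^{-(n-1)/2}e^{2s}$, and \eqref{onejump} proves (a).

\smallskip
(b) After rescaling $x$ and $t$ by a common factor, we may take $\mu=\frac12$. The equation combines a radial flow with jumps along spheres.

Write $r=|x|$ and $\hat x=x/r$. For $k\ne l$, let $J_{kl}:=e_ke_l^T-e_le_k^T$ and $\phi_{kl}(x):=e^{J_{kl}/r}x$. The map $\phi_{kl}$ rotates each sphere about the origin, so it preserves Lebesgue measure. Moreover, $|\phi_{kl}(x)-x|\le1$. We claim that there is $\Gamma=\Gamma(n)>0$ such that, for $|b|=1$ and $r\ge1$,
\begin{equation}\label{symb}
G(x,b):=\Big(1+\frac{n-1}{2r}\Big)b\cdot\hat x+\frac12\sum_{k\ne l}\big(e^{b\cdot(\phi_{kl}(x)-x)}-1\big)\le1+\frac\Gamma{r^2}.
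\end{equation}

To see this, put $q:=b\cdot\hat x$, $\sigma:=1-q^2$ and $\alpha_{kl}:=b\cdot J_{kl}\hat x$. Then $\sum_{k<l}\alpha_{kl}^2=\sigma$, $\sum_{k<l}J_{kl}^2=-(n-1)$, and
\[
\phi_{kl}(x)-x=J_{kl}\hat x+\tfrac1{2r}J_{kl}^2\hat x+O(r^{-2}).
\]
Pair $(k,l)$ with $(l,k)$, and use $\cosh\alpha\le1+\alpha^2/2+\alpha^4/20$ for $|\alpha|\le1$. The second term of $G$ becomes
\begin{multline*}
\sum_{k<l}\Big[\Big(1+\frac{b\cdot J_{kl}^2\hat x}{2r}\Big)\cosh\alpha_{kl}-1\Big]+O(r^{-2})\\
\le\frac\sigma2+\frac{\sigma^2}{20}-\frac{(n-1)q}{2r}+C\Big(\frac\sigma r+\frac1{r^2}\Big).
\end{multline*}
Since $q\le\sqrt{1-\sigma}\le1-\sigma/2-\sigma^2/8$, we obtain $G\le1-\frac3{40}\sigma^2+C\sigma/r+C/r^2$. Maximizing over $\sigma$ proves \eqref{symb}.

Choose a smooth function $g$ with $0\le g(r)\le(1+\Gamma/r^2)^{-1}$, which vanishes for $r\le1$ and equals this upper bound for $r\ge2$. Put
\[
u(r):=g(r)\Big(1+\frac{n-1}{2r}\Big),\qquad F(x):=u(r)\hat x,\qquad W_{kl}\psi:=\sqrt{g(r)/2}\;\psi\circ\phi_{kl}^{-1}.
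\]
Let $H=\frac12(p\cdot F+F\cdot p)$ be the self-adjoint generator of the unitary group induced by the flow of the smooth bounded field $F$. The space $C_c^\infty$ is invariant under this group, hence is a core. We find
\[
H_\zeta=H+\zeta\cdot F,\qquad W_{kl,\zeta}=W_{kl}\,e^{-i\zeta\cdot(\phi_{kl}(x)-x)}.
\]
So (SW) holds for all $a$. By \eqref{SWop} and \eqref{symb}, $c(\frac12)=\sup_{x,b}g(r)G(x,b)\le1$. Taking $b=\hat x$ and $r\to\infty$ shows that equality holds.

Let $r_t$ be the flow of $\dot r=u(r)$. For bounded $f$ we have $e^{iHt}f(|x|)e^{-iHt}=f(r_t(|x|))$. Functions of $|x|$ commute with all $W_{kl}$ and $W_{kl}^*$, so the dissipative part of the dual generator annihilates them. Duhamel's formula gives $\beta_t'(f(|x|))=f(r_t(|x|))$.

Take $Y:=\{2\le|y|\le3\}$ and $X_t:=\{|x|\ge r_t(2)\}$. Then $\beta_t'(\chi_{X_t})\ge\chi_Y$, so $\opn{\hat\chi_{X_t}\beta_t\hat\chi_Y}=1$. Finally,
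\[
t=\int_2^{r_t(2)}\frac{dr}{u(r)}=r_t(2)-\frac{n-1}2\log r_t(2)+O(1).
\]
For large $t$ this gives $d_{X_tY}=r_t(2)-3=t+\frac{n-1}2\log t+O(1)$.\qed

\section{Vanishing of the velocity under dephasing}\label{appC}

We prove \eqref{dephbd}. The model \eqref{deph} satisfies (K) and (A), with $H_\zeta=(H_0)_\zeta+U$. The operator $S_\eta:=\im(H_0)_{i\eta}$ is bounded and odd in $\eta$. Its diagonal vanishes, because the deformation does not change the real diagonal of $H_0$. By \eqref{kappa}, $\mu c(\mu)=\max_{|\eta|=\mu}\|S_\eta\|$. So $c(\mu)\to\max_{|b|=1}\|[H_0,b\cdot x]\|\in(0,\infty)$ as $\mu\to0$.

We work in the space of Hilbert--Schmidt operators, with norm $\|\cdot\|_2$. Let $E$ be the orthogonal projection onto the diagonal operators, and put
\[
L_\zeta\rho:=-i(H_\zeta\rho-\rho H_{-\zeta})-\gamma(1-E)\rho.
\]
This is a bounded analytic perturbation of the skew-adjoint map $-i[U,\cdot\,]$. For real $\zeta$ and $\rho\in\cS_1$ we have $e^{tL_\zeta}\rho=T_\zeta\beta_t(T_{-\zeta}\rho T_{-\zeta})T_\zeta$. Let $p_t(x,y):=\Tr(\chi_{\{x\}}\beta_t(\chi_{\{y\}}))$. Analytic continuation gives
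\[
e^{2\eta\cdot(x-y)}p_t(x,y)=\langle\chi_{\{x\}},e^{tL_{i\eta}}\chi_{\{y\}}\rangle.
\]
The map $\Sigma\rho:=S_\eta\rho+\rho S_\eta$ is self-adjoint, and $E\Sigma E=0$. With $\rho^\perp:=(1-E)\rho$,
\begin{align*}
\re\langle\rho,L_{i\eta}\rho\rangle&=\re\langle\rho+E\rho,\Sigma\rho^\perp\rangle-\gamma\|\rho^\perp\|_2^2\\
&\le4\|S_\eta\|\|\rho\|_2\|\rho^\perp\|_2-\gamma\|\rho^\perp\|_2^2\le4\gamma^{-1}\|S_\eta\|^2\|\rho\|_2^2.
\end{align*}
Taking $\eta$ of length $\mu$ in the direction of $x-y$, we obtain $p_t(x,y)\le e^{-2\mu(|x-y|-ct)}$ with $c=2\mu c(\mu)^2/\gamma$. This is \eqref{LC} for single sites. The necessity argument of Section~\ref{sec22} gives $c_*(\mu)\le c$, and Theorem~\ref{thm4}(a) then gives $\cV=\{0\}$.\qed

\end{document}
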